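\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\T{\mathcal{T}}
\def\proof{\smallskip\noindent{\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent{\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}

\title{Symplectic Littlewood-Richardson Coefficients\\ via Scattering off a Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gleizer and Postnikov described the tensor product of representations of
$GL(N)$ as a collision of particles, one for each column of a Young diagram.
We extend their theorem to $Sp(2N)$. The same scattering matrix, together with
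a reflecting wall, defines one associative ring that maps onto the Grothendieck
ring of $Sp(2N)$ for every $N$, with no stability hypothesis. Its lowest order
term is the Gleizer-Postnikov product. Its structure constants count lattice
points of explicit convex polytopes, which gives a polyhedral branching rule
from $Sp(2m+2n)$ to $Sp(2m)\times Sp(2n)$. We obtain these results from a basis
of chord diagrams for the invariants of any number of irreducible
representations. We also prove that no such rule exists for the orthogonal
groups, and we determine all classical symmetric pairs that have a polyhedral
branching rule.
\end{abstract}

\section{Introduction}

Let $\lambda$ and $\mu$ be Young diagrams with $m$ and $n$ columns. The main
theorem of Gleizer and Postnikov \cite[Theorems 3.2 and 3.3]{GP} decomposes the
$GL(N)$-module $V_\lambda\otimes V_\mu$ by letting $m$ particles pass through
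$n$ particles. Each encounter is governed by the scattering matrix
\begin{equation}\label{eq:R}
R(c):\ e_x\otimes e_y\longmapsto
\begin{cases}
e_{y+c}\otimes e_{x-c}&\text{if }c\geq x-y,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Their rule has $mn$ parameters, however large $N$ is. It counts the lattice
points in the fibers of a single convex cone over the column lengths.

In this paper we find out which other classical groups have a rule of this
kind. The symplectic groups do and the orthogonal groups do not.

For $Sp(2N)$ the two bunches of particles collide twice. In between, one bunch
is reflected in a wall. The resulting rule (Theorem~\ref{th:main}) has $2mn$
parameters and holds for all $\lambda$, $\mu$, and $N$. The terms in which the
first collision transfers no energy are exactly those of \cite{GP}. Behind it
is a rule for any number of factors (Theorem~\ref{th:chords}). Place the columns
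of all the diagrams on a circle and join them by chords, subject to a lattice
word condition. Then the invariants of $Sp(2N)$ are counted by the pictures in
which no $N+1$ chords meet pairwise.

\medskip

Several rules for symplectic tensor products are already known. Littelmann's
rule \cite{Li} applies in all types. So do the polytopes of Berenstein and
Zelevinsky \cite{BZ}, who also treat branching to Levi subgroups. For $Sp(2N)$
their polytopes have $N^2$ variables and depend linearly on the \emph{rows} of
the diagrams, with $N$ fixed. They do not give convexity in the columns. When
$N$ is large compared with the diagrams, the multiplicities are the
Newell-Littlewood numbers, for which Min \cite{Min} found a model by honeycombs
on a M\"obius strip. Outside this range the classical modification rules
involve signs. Positive tableau rules for related branching problems are due to
Sundaram \cite{Su}, Kwon \cite{Kw}, and Lee \cite{Lee}. Lee's crystal on
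semistandard oscillating tableaux is the closest of these to our setting.

By Howe duality, a polyhedral rule in the columns is a polyhedral branching
rule for the subgroup $Sp(2m)\times Sp(2n)$ of $Sp(2m+2n)$, which is not a Levi
subgroup. The branching for $n=1$ was determined by Lepowsky \cite{Le}. As far
as we know, no polyhedral rule was available for general $m$ and $n$.

Our straightening argument adapts one of Rubey and Westbury \cite{RW}, who
showed that $(N+1)$-noncrossing matchings give a basis of the invariants in
tensor powers of $\CC^{2N}$; compare the term order of Jonsson and Welker
\cite{JW}. The new ingredient is that this structure is compatible with a
crystal structure on every arc of the circle at once. This is what lets us
pass to arbitrary highest weights.

\medskip

Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:wall} defines the scattering product and states the main
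theorem. Section~\ref{sec:chords} treats chord diagrams, and
Section~\ref{sec:assoc} converts them into collisions and proves the main
theorem. Orthogonal groups and the other classical symmetric pairs are the
subject of Section~\ref{sec:orth}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations of symplectic groups}

Let $V=\CC^{2N}$, and let $K_N$ be the Grothendieck ring of $Sp(2N)$. It has a
basis of self-dual irreducible representations $V_\lambda$, indexed by the
diagrams with at most $N$ rows. The column lengths of $\lambda$ are
$\lambda'_1\geq\lambda'_2\geq\cdots$. We allow columns of length zero.

Let $W$ have a basis $w_1,\dots,w_k$, and let $v_1,v_1',\dots,v_N,v_N'$ be a
symplectic basis of $V$. In the exterior algebra $\Lambda(V\otimes W)$ put
\[
q(w)=\sum_{r=1}^N (v_r\otimes w)\wedge(v_r'\otimes w),\qquad
q\Bigl(\sum_a\xi_aw_a\Bigr)=\sum_{a\leq b}\xi_a\xi_b\,q_{ab}.
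\]
The $q_{ab}$ are commuting invariants of $Sp(2N)$.

\begin{proposition}[Skew Howe duality \cite{Ho}]\label{pr:howe}
As an $Sp(2N)\times\mathfrak{sp}_{2k}$-module,
\[
\Lambda(V\otimes W)=\bigoplus_\lambda V_\lambda\otimes U_x .
\]
Here $\lambda$ has at most $N$ rows and $k$ columns, $x_a=N-\lambda'_a$, and
$U_x$ is irreducible with highest weight $(x_k,\dots,x_1)$. The $q_{ab}$
generate the algebra of $Sp(2N)$-invariants. The quotient of
$\Lambda(V\otimes W)$ by the ideal that they generate is the
$Sp(2N)\times GL(W)$-module $\bigoplus_\lambda V_\lambda\otimes S_{\lambda'}W$.
\end{proposition}

\begin{proposition}[Pieri's formula, see \cite{Su}]\label{pr:pieri}
The multiplicity of $V_\nu$ in $V_\lambda\otimes\Lambda^dV$ is the number of
diagrams $\xi$ with at most $N$ rows such that $\xi/\lambda$ and $\xi/\nu$ are
vertical strips with $d$ boxes in total.
\end{proposition}

\subsection{Arrays and words}

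We need the Burge correspondence for a staircase, which is the fourth variation
of the growth diagram construction in \cite[Section 4]{Kr}.

\begin{proposition}\label{pr:burge}
Arrays $(u_{ab})_{1\leq a\leq b\leq k}$ of nonnegative integers are in bijection
with sequences
\[
\emptyset=\lambda^0\subset\xi^1\supset\lambda^1\subset\cdots
\subset\xi^k\supset\lambda^k=\emptyset
\]
whose steps are vertical strips. Under this bijection
$|\xi^c/\lambda^{c-1}|=\sum_bu_{cb}$ and $|\xi^c/\lambda^c|=\sum_au_{ac}$. The
number of rows of $\xi^c$ is the largest sum of entries in distinct positions
$(a_1,b_1),\dots,(a_l,b_l)$ with
$a_1\leq\cdots\leq a_l\leq c\leq b_1\leq\cdots\leq b_l$.
\end{proposition}

In a word, regard the letter $i$ as an opening bracket and $i+1$ as a closing
bracket. The two \emph{crystal operators} of index $i$ change the last unmatched
$i+1$ to $i$, or the first unmatched $i$ to $i+1$. A \emph{lattice word} is a
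word in which, for all $i$, every $i+1$ is matched. We use three standard facts;
see \cite{vL}.

\begin{itemize}
\item[(C1)] Each class of words connected by crystal operators contains exactly
one lattice word. The generating function of the class by content is the Schur
polynomial indexed by the content of that word.
\item[(C2)] Crystal operators preserve the length of the longest weakly
decreasing subsequence within any fixed interval of positions.
\item[(C3)] Encode a nonnegative integer matrix by a word, reading its columns
from left to right and listing the row indices in each column, with
multiplicity, in weakly decreasing order. This makes crystal operators act on
matrices. They commute with the operators obtained in the same way from the
transposed matrix, and each family preserves the numbers of unmatched letters
for the other.
\end{itemize}

\section{Scattering off a Wall}\label{sec:wall}

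We allow the energies in (\ref{eq:R}) to be arbitrary integers. The operator
$R(c)$ transfers the energy $t=c-x+y\geq0$ from the right particle to the left
one. We call $c$ the \emph{level} of the encounter.

Consider a bunch of left particles $x=(x_1\leq\cdots\leq x_m)$ and a bunch of
right particles $y=(y_1\leq\cdots\leq y_n)$. In a \emph{collision}, each left
particle meets the right ones in the order $1,\dots,n$, and each right particle
meets the left ones in the order $m,\dots,1$. The levels must be nonnegative and
must weakly decrease along the trajectory of every particle. The product $*$ of
\cite{GP} is the sum of the outcomes of all collisions in which the energies
stay nonnegative.

The wall turns a bunch $(y_1,\dots,y_n)$ into its mirror image
$(-y_n,\dots,-y_1)$. In our process, $x$ first collides with the mirror image
of $y$, with transfers $s_{ij}$ and levels $d_{ij}$. The right bunch is then
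reflected, and the bunches collide again, with transfers $t_{ij}$ and levels
$c_{ij}$. Between the two collisions the energies are
\[
\bar x_i=x_i+\sum_js_{ij},\qquad \bar y_j=y_j+\sum_is_{ij},
\]
and the levels are
\begin{align*}
d_{ij}&=x_i+y_j+\sum_{j'\geq j}s_{ij'}+\sum_{i'>i}s_{i'j},\\
c_{ij}&=\bar x_i-\bar y_j+\sum_{j'\leq j}t_{ij'}+\sum_{i'>i}t_{i'j}.
\end{align*}

\begin{definition}\label{def:history}{\rm
Let $x$ and $y$ be weakly increasing sequences of nonnegative integers. A
\emph{history} is a pair $(s,t)$ of nonnegative integer $m\times n$ matrices
such that:
\begin{itemize}
\item[(H1)] $d_{ij}$ is weakly increasing in $i$ and in $j$;
\item[(H2)] $c_{ij}$ is nonnegative, weakly increasing in $i$, and weakly
decreasing in $j$;
\item[(H3)] for each $j$, every path made of steps down and to the right in the
$2j\times m$ matrix
\[
\begin{pmatrix}
s_{1j}&\cdots&s_{mj}\\
\vdots&&\vdots\\
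s_{11}&\cdots&s_{m1}\\
t_{11}&\cdots&t_{m1}\\
\vdots&&\vdots\\
t_{1j}&\cdots&t_{mj}
\end{pmatrix}
\]
has sum at most $\bar y_j$.
\end{itemize}
Its \emph{outcome} is the sequence $z=(z_1,\dots,z_{m+n})$ given by
\[
z_j=\bar y_j-\sum_it_{ij},\qquad z_{n+i}=\bar x_i+\sum_jt_{ij}.
\]
}\end{definition}

Conditions (H1) and (H2) are the conditions of \cite{GP} for the two
collisions. Condition (H3) is the effect of the wall. We will see in
Section~\ref{sec:assoc} that $0\leq z_1\leq\cdots\leq z_{m+n}$.

Let $\T_m$ consist of all formal, possibly infinite, integer combinations of
symbols $e_x$ with $0\leq x_1\leq\cdots\leq x_m$, and let $\T=\bigoplus_m\T_m$.
Define
\[
e_x\circledast e_y=\sum_{\text{histories}}e_z ,
\]
with the empty sequence as the unit. A history raises the total energy by
$2\sum s_{ij}$. Hence a given $z$ is the outcome of only finitely many
quadruples $(x,y,s,t)$, and $\circledast$ extends to $\T$. The number $N$ does
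not occur in this definition.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item The product $\circledast$ is associative and commutative.
\item For every $N\geq1$, the map
\[
p_N:\ e_x\longmapsto
\begin{cases}
V_\lambda,\quad\lambda'=(N-x_1,\dots,N-x_m),&\text{if }x_m\leq N,\\
0&\text{otherwise}
\end{cases}
\]
is a ring homomorphism from $(\T,\circledast)$ onto the Grothendieck ring of
$Sp(2N)$.
\item The terms of $e_x\circledast e_y$ that conserve the total energy add up
to the Gleizer-Postnikov product $e_x*e_y$.
\end{enumerate}
\end{theorem}

All the conditions in Definition~\ref{def:history} are homogeneous linear
inequalities in $(x,y,s,t)$. They define a convex polyhedral cone
$\mathcal K_{m,n}$.

\begin{corollary}\label{cor:branch}
The multiplicity of $U_x\otimes U_y$ in the restriction of $U_z$ from
$Sp(2m+2n)$ to $Sp(2m)\times Sp(2n)$ is the number of lattice points of
$\mathcal K_{m,n}$ over $(x,y,z)$.
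\end{corollary}

\proof
Choose $N$ at least as large as all the energies. Apply
Proposition~\ref{pr:howe} to both sides of
$\Lambda(V\otimes\CC^{m+n})=\Lambda(V\otimes\CC^m)\otimes\Lambda(V\otimes\CC^n)$.
The multiplicity in question is then that of $p_N(e_z)$ in
$p_N(e_x)\otimes p_N(e_y)$.
\endproof

\begin{example}{\rm
For $m=n=1$, condition (H2) says $t\geq y-x$ and (H3) says $t\leq y$. Thus
\[
e_x\circledast e_y=\sum_{s\geq0}\ \sum_{t=\max(0,y-x)}^{y}e_{(y+s-t,\;x+s+t)}.
\]
In particular $e_0\circledast e_0=\sum_se_{(s,s)}$. Applying $p_2$ gives
$V_{(1,1)}^{\otimes2}=V_{(2,2)}+V_{(2)}+V_\emptyset$ for $Sp(4)$, that is,
$25=14+10+1$. The summand $V_{(1,1)}$, which occurs in $V_{(1,1)}^{\otimes 2}$
for all $N\geq3$, would need $s=t=1$ and is excluded by the wall.
}\end{example}

\section{Chord Diagrams}\label{sec:chords}

\subsection{Definitions and statement of the result}

Mark finitely many points on a circle. A \emph{chord diagram} is a finite
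multiset $u$ of straight chords with marked endpoints. Loops, that is, chords of
length zero, are allowed. The \emph{degree} of a point is the number of chord
ends at it. Two chords \emph{meet} if they intersect as closed segments, so a
common endpoint counts. The \emph{width} of $u$ is the largest number of its
chords, counted with multiplicity, that meet pairwise.

Now divide the marked points into arcs $I_1,\dots,I_r$ of consecutive points.
Number the points of each arc $1,2,\dots$, starting from either end. Call $u$
\emph{reduced} if no chord has both ends in the same arc.

The \emph{walk} of an arc $I$ runs around the circle through all the points
outside $I$, starting next to the point $1$ of $I$. For a reduced $u$, list at
each point of the walk the numbers of the points of $I$ joined to it, with
multiplicity and in weakly decreasing order. This gives the \emph{word} of $I$.
It is a lattice word if and only if, for every $i$ and every point $v$ of the
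walk,
\begin{equation}\label{eq:lattice}
\#\{\text{chords from $i+1$ to points}\leq v\}\ \leq\
\#\{\text{chords from $i$ to points}<v\}.
\end{equation}
A \emph{lattice diagram} is a reduced diagram all of whose $r$ words are
lattice words.

\begin{theorem}\label{th:chords}
Let $\lambda^1,\dots,\lambda^r$ have at most $N$ rows, and let the arc $I_h$
have one point for each column of $\lambda^h$. Then the dimension of
$(V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^r})^{Sp(2N)}$ is the number of
lattice diagrams of width at most $N$ in which the $i$-th point of $I_h$ has
degree $(\lambda^h)'_i$.
\end{theorem}

These conditions are linear in $N$, the column lengths, and the multiplicities
of the chords. For example, if $r=3$ and all three diagrams are $(1,1)$, the
only candidate is a triangle. It has width $3$, so there is an invariant
exactly when $N\geq3$.

\subsection{Proofs}

Label all the marked points $1,\dots,k$ around the circle, so that the arcs are
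intervals. Write a chord as $ab$ with $a\leq b$. Two chords meet if and only if
the corresponding intervals intersect and are not strictly nested. Therefore
chords $a_1b_1,\dots,a_lb_l$, sorted lexicographically, meet pairwise if and
only if
\begin{equation}\label{eq:star}
a_1\leq\cdots\leq a_l\leq b_1\leq\cdots\leq b_l.
\end{equation}
In particular, every multiset of $2l$ endpoints carries exactly one such
family. We call it the \emph{star} on these endpoints.

For a diagram $u$ let $q^u=\prod q_{ab}^{u_{ab}}\in\Lambda(V\otimes W)$, and let
$\ell(u)$ be the total Euclidean length of its chords.

\begin{lemma}\label{le:straight}
If $u$ has width greater than $N$, then $q^u$ is a linear combination of
monomials $q^{u'}$ with the same degrees and $\ell(u')<\ell(u)$. If $u$ is not
reduced, the $u'$ can be taken not reduced.
\end{lemma}

\proof
Choose a star of $N+1$ chords in $u$. Since $\dim V=2N$, we have
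$q(w)^{N+1}=0$ for all $w$. Extracting a coefficient gives
\begin{equation}\label{eq:relation}
\sum_v\frac{q^v}{\prod v_{ab}!}=0,
\end{equation}
where $v$ runs over all diagrams with the same endpoints as the star.

Any such $v$ other than the star has two disjoint chords, possibly loops.
Replacing them by the two meeting chords on the same endpoints strictly
increases the length, by the triangle inequality. So the star is the unique
longest diagram in (\ref{eq:relation}). Multiplying by the remaining chords of
$u$ proves the first claim.

Suppose that a chord of $u$ has both ends in an arc $I$. If it is not part of
the chosen star, it survives in all the terms. If it is, then by
(\ref{eq:star}) at least $N+2$ of the $2N+2$ endpoints of the star lie in $I$.
Then every $v$ has a chord inside $I$.
\endproof

\begin{lemma}\label{le:basis}
The $q^u$ with $u$ of width at most $N$ form a basis of
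$\Lambda(V\otimes W)^{Sp(2N)}$.
\end{lemma}

\proof
They span, by Proposition~\ref{pr:howe} and Lemma~\ref{le:straight}. Fix the
degrees $\delta_1,\dots,\delta_k$. The corresponding weight space is
$(\bigotimes_a\Lambda^{\delta_a}V)^{Sp(2N)}$. By Proposition~\ref{pr:pieri}, its
dimension is the number of sequences in Proposition~\ref{pr:burge} in which
every $\xi^c$ has at most $N$ rows and
$|\xi^c/\lambda^{c-1}|+|\xi^c/\lambda^c|=\delta_c$. By that proposition and
(\ref{eq:star}), this is the number of diagrams with these degrees and width at
most $N$.
\endproof

Write $W=W_1\oplus\cdots\oplus W_r$ according to the arcs. Let $B$ be the
quotient of $\Lambda(V\otimes W)^{Sp(2N)}$ by the ideal generated by the
$q_{ab}$ with $a$ and $b$ in the same arc. Taking invariants is exact, so
Proposition~\ref{pr:howe}, applied to each $W_h$, gives
\begin{equation}\label{eq:B}
B=\bigoplus_{\lambda^1,\dots,\lambda^r}
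\Bigl(\bigotimes_hV_{\lambda^h}\Bigr)^{Sp(2N)}\otimes
\bigotimes_hS_{(\lambda^h)'}W_h .
\end{equation}
By Lemma~\ref{le:straight}, the ideal is spanned by the basis elements $q^u$
with $u$ not reduced. Hence the character of $B$ is the generating function, by
degrees, of the reduced diagrams of width at most $N$.

The crystal operators on the word of an arc $I$ act on reduced diagrams. Each
of them slides one chord end to a neighbouring point of $I$.

\begin{lemma}\label{le:crystal}
These operators preserve the width, and the operators of different arcs
commute.
\end{lemma}

\proof
Chords that start in $I$ meet pairwise if and only if they form a weakly
decreasing subsequence of the word of $I$. A chord joining two points $v\leq v'$
of the walk meets a chord from $I$ to $v''$ if and only if $v\leq v''\leq v'$.
So the width is the maximum of $|F|+L_F$ over all pairwise meeting families $F$
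of chords that avoid $I$, including the empty one. Here $L_F$ is the length of
the longest weakly decreasing subsequence in an interval of positions
determined by $F$. The operators of $I$ change neither $F$ nor, by (C2), $L_F$.

Next let $I\neq J$ be two arcs. Reversing the numbering of an arc also reverses
its walk, and does not change the matched pairs of chords. It therefore only
renames the operators. So we may assume that the walk of each of the two arcs
passes through the other in increasing order.

Let $M$ be the matrix of chords between $I$ and $J$. The word of $I$ is a
concatenation of three parts, the middle one being the word of $M$. An operator
of $I$ acts on one of the three parts, and the choice depends only on their
numbers of unmatched letters. The operators of $J$ do not alter the outer parts.
By (C3), they preserve these numbers for the middle part and commute with the
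action on it. The same holds with $I$ and $J$ exchanged, which proves the claim.
\endproof

\proofof{Theorem~\ref{th:chords}}
By Lemma~\ref{le:crystal} and (C1), the reduced diagrams of width at most $N$
split into classes with one lattice diagram each. The generating function of a
class is the product of the $r$ Schur polynomials indexed by the degrees of its
lattice diagram. Now compare with (\ref{eq:B}).
\endproof

The diagrams give more than the dimension. For $u$ with the degrees of
Theorem~\ref{th:chords}, let $[u]$ be the image of $q^u$ under the product of
the projections $\bigotimes_i\Lambda^{(\lambda^h)'_i}V\to V_{\lambda^h}$.

\begin{proposition}
The tensors $[u]$, for the diagrams of Theorem~\ref{th:chords}, form a basis of
$(V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^r})^{Sp(2N)}$.
\end{proposition}

\proof
It is enough to show that they span. By (\ref{eq:B}), the space of invariants
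is a weight space of the quotient of $B$ by the images of the lowering operators
of the groups $GL(W_h)$, and $[u]$ is the class of $q^u$. Let $f$ be a nonzero
linear form on this space. Choose a reduced $u$ of least length with
$f([u])\neq0$. By Lemma~\ref{le:straight}, it has width at most $N$.

Consider the polynomial $F=\sum_vf([v])X^v/\prod v_{ab}!$ in independent
variables $X_{ab}$, with the sum over reduced $v$. The raising operators kill
$F$. Fix two neighbouring points $i,i+1$ of an arc, and arrange the variables at
these points in a matrix with two rows, in the order of the walk. The kernel of
the corresponding raising operator has a basis of products of first row entries
and $2\times2$ minors, whose diagonal monomials are the distinct monomials
satisfying (\ref{eq:lattice}). This is the Clebsch-Gordan rule, with one minor
for each matched pair. The diagonal term of a minor consists of two disjoint
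chords, so it is strictly shorter than the other term. Hence every shortest
monomial of $F$ satisfies (\ref{eq:lattice}), and $u$ is a lattice diagram.
\endproof

\section{From Chords to Particles}\label{sec:assoc}

Take three arcs $R$, $L$, $O$, whose points come in the circular order
\[
r_1,\dots,r_n,\quad l_m,\dots,l_1,\quad o_{m+n},\dots,o_1 .
\]
Their walks are
\[
\begin{array}{ll}
R:&o_1,\dots,o_{m+n},\ l_1,\dots,l_m;\\
L:&o_{m+n},\dots,o_1,\ r_1,\dots,r_n;\\
O:&r_1,\dots,r_n,\ l_m,\dots,l_1.
\end{array}
\]
We note that every history satisfies
\begin{equation}\label{eq:mono}
x_i\leq\bar x_i\leq z_{n+i},\qquad y_j\leq\bar y_j\leq z_{n+m}.
\end{equation}
The last inequality follows from $c_{mj}\geq0$.

\begin{proposition}\label{pr:bij}
Let $x,y$ be as in Definition~\ref{def:history}, let $z\in\Z^{m+n}$, and suppose
that all their entries are at most $N$. Then the histories with outcome $z$ are
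in bijection with the lattice diagrams of width at most $N$ in which $l_i$,
$r_j$, $o_k$ have degrees $N-x_i$, $N-y_j$, $N-z_k$.
\end{proposition}

\proof
In a reduced diagram with these degrees, let $s_{ij}$ be the number of chords
$l_ir_j$, and let $t_{ik}$ be the number of chords $l_io_k$. We show that the
bijection is obtained by keeping $s$ and the $t_{ik}$ with $k\leq n$.

\medskip
\noindent 1. {\it Chords between $R$ and $O$.} The conditions
(\ref{eq:lattice}) for $R$ at the points of $O$ exclude the chords $r_jo_k$ with
$k<j$. Those for $O$ at the points of $R$ exclude $j<k$. Together, these
conditions say that only the chords $r_jo_j$ occur, with weakly decreasing
multiplicities. The multiplicities must be $\beta_j=N-\bar y_j$. Put $\beta_k=0$
for $k>n$.

\medskip
\noindent 2. {\it The first collision.} Subtract both sides of
(\ref{eq:lattice}) from $N$ and use the prescribed degrees. The condition for
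$R$ at $l_i$ and the condition for $L$ at $r_j$ become
\[
y_{j+1}+\sum_{i'>i}s_{i',j+1}\geq y_j+\sum_{i'\geq i}s_{i'j},\qquad
x_{i+1}+\sum_{j'>j}s_{i+1,j'}\geq x_i+\sum_{j'\geq j}s_{ij'} .
\]
These are $d_{i,j+1}\geq d_{ij}$ and $d_{i+1,j}\geq d_{ij}$, that is, (H1). The
first one, for $i=1$, already implies $\beta_j\geq\beta_{j+1}$.

\medskip
\noindent 3. {\it The second collision.} Put
\[
\sigma^i_k=\beta_k+\sum_{i'\geq i}t_{i'k},\qquad
\tau^i_k=\sum_{k'\geq k}t_{ik'},\qquad \zeta_i=\tau^i_{n+1},
\]
with $\zeta_i=0$ for $i>m$. Then $\tau^i_1=N-\bar x_i$. The remaining lattice
conditions, for $O$ at $l_i$ and for $L$ at $o_k$, are
\begin{equation}\label{eq:ab}
\text{(a)}\quad\sigma^i_{k+1}\leq\sigma^{i+1}_k,\qquad\qquad
\text{(b)}\quad\tau^{i+1}_k\leq\tau^i_{k+1}.
\end{equation}

We claim that the conditions with $k>n$ are equivalent to
\begin{equation}\label{eq:tail}
t_{i,n+h}=\zeta_{i+h-1}-\zeta_{i+h}\qquad(1\leq i,h\leq m).
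\end{equation}
If (\ref{eq:tail}) holds, then $\sigma^i_{n+h}=\tau^i_{n+h}=\zeta_{i+h-1}$, and
these conditions are equalities. For the converse, use descending induction on
$i$. By the inductive hypothesis, (a) gives
$t_{i,n+h}\leq\zeta_{i+h-1}-\zeta_{i+h}$ for $h\geq2$. The sum of these
inequalities is $\tau^i_{n+2}\leq\zeta_{i+1}$. The opposite inequality is (b)
for $k=n+1$, and is trivial if $i=m$. So all of them are equalities, and the
case $h=1$ follows by subtraction from $\zeta_i$.

For $j\leq n$ we have
$c_{ij}=\sigma^i_j-\tau^i_j=\sigma^{i+1}_j-\tau^i_{j+1}$. Hence
\[
c_{ij}-c_{i,j+1}=\sigma^{i+1}_j-\sigma^i_{j+1},\qquad
c_{in}=\sigma^{i+1}_n-\zeta_i,\qquad
c_{i+1,j}-c_{ij}=\tau^i_{j+1}-\tau^{i+1}_j .
\]
Since $\zeta_i=\sigma^i_{n+1}$, the conditions (\ref{eq:ab}) with $k\leq n$ are
exactly (H2). The degree of $o_j$ is $\sigma^1_j$ and that of $o_{n+i}$ is
$\zeta_i$. So the degrees on $O$ say that the outcome is $z$.

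Conversely, let $(s,t)$ satisfy (H1) and (H2) and have outcome $z$. Put
$\beta_j=N-\bar y_j$ and $\zeta_i=N-z_{n+i}$, and define the missing chords by
(\ref{eq:tail}). All multiplicities are nonnegative, by (\ref{eq:mono}) and
because $\zeta_i-\zeta_{i+1}=c_{i+1,n}-c_{in}+t_{i+1,n}$ for $i<m$. We get a
lattice diagram with the required degrees.

\medskip
\noindent 4. {\it The wall.} It remains to compute the width. Arrange the chords
that start in $L$ in an array with columns $i=1,\dots,m$ and with the rows
\[
s_{\bullet n},\ \dots,\ s_{\bullet1},\ t_{\bullet1},\ \dots,\ t_{\bullet,m+n}
\]
from top to bottom. The circular order shows the following. Two of these chords
meet if and only if one lies weakly below and weakly to the right of the other.
The chord $r_jo_j$ meets precisely the chords in the $2j$ rows from
$s_{\bullet j}$ to $t_{\bullet j}$. Chords $r_jo_j$ with different $j$ are
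disjoint.

Let $P_j$ be the largest path sum in (H3). We claim that the width is
$\max_j(\beta_j+P_j)$. By what was just said, it is enough to consider a
pairwise meeting family that uses some row $t_{\bullet k}$ with $k>n$. Such a
family contains no chord $r_jo_j$. Let $i$ be the leftmost column that it uses
in these rows. Its chords in the other rows then lie in columns $\leq i$.

Along a path the sum of the row and column indices strictly increases. So, by
(\ref{eq:tail}), the family has at most $\zeta_i$ chords in the rows with
$k>n$. Moreover
\[
\zeta_i\leq\sigma_n^{i+1}=\beta_n+\sum_{i'>i}t_{i'n}.
\]
Replace these chords by all the chords $r_no_n$ and $l_{i'}o_n$ with $i'>i$. The
new family still meets pairwise and is at least as large. This proves the
claim. Since $\beta_j=N-\bar y_j$, the width is at most $N$ if and only if (H3)
holds.
\endproof

Given any history, apply the proposition with $N$ large. In a lattice diagram
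the degrees weakly decrease along each arc, and no degree exceeds the width.
Thus $0\leq z_1\leq\cdots\leq z_{m+n}$, as promised.

\proofof{Theorem~\ref{th:main}}
We start with part 2. If $x_m>N$ or $y_n>N$, then $p_N$ kills
$e_x\circledast e_y$, by (\ref{eq:mono}). Otherwise let $V_\lambda=p_N(e_x)$ and
$V_\mu=p_N(e_y)$. Every constituent $V_\nu$ of $V_\lambda\otimes V_\mu$ has at
most $m+n$ columns, so it is $p_N(e_z)$ for a unique $z$ of length $m+n$. Its
multiplicity is $\dim(V_\lambda\otimes V_\mu\otimes V_\nu)^{Sp(2N)}$. By
Theorem~\ref{th:chords} and Proposition~\ref{pr:bij}, this is the coefficient of
$e_z$ in $e_x\circledast e_y$. Surjectivity is clear.

For a fixed $k$, the map $p_N$ sends the symbols $e_z\in\T_k$ with $z_k\leq N$
to distinct basis elements and the other symbols to zero. An element of $\T_k$
is therefore determined by its images under all the $p_N$. Each $K_N$ is
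associative and commutative, and part 1 follows.

The total energy is conserved exactly when $s=0$. Then (H1) is automatic and
(H2) is the condition of \cite{GP}. We must check that (H3) is now equivalent to
the nonnegativity of the outgoing energies. One direction was shown above. For
the other, take $N$ large and use steps 1--3 of the last proof. By
(\ref{eq:ab}a),
\[
\sigma^i_k=t_{ik}+\max(\sigma_k^{i+1},\sigma^i_{k+1}).
\]
Following a path backwards gives $\beta_j+P_j\leq\sigma_1^1=N-z_1$. So
$z_1\geq0$ implies (H3). This proves part 3.
\endproof

\section{Orthogonal Groups and Symmetric Pairs}\label{sec:orth}

Consider a family of multiplicities indexed by points of a lattice. A
\emph{polyhedral rule} for it consists of another lattice, a convex rational
polyhedral cone in its real span, and a linear map to the indexing lattice, such
that every multiplicity is the number of lattice points in the corresponding
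fiber of the cone. We place no bound on the dimension of the cone.

\begin{theorem}\label{th:orth}
\begin{enumerate}
\item The tensor product multiplicities of the groups $O(N)$, indexed by $N$ and
the column lengths, have no polyhedral rule. This is so already for factors
with two columns.
\item Let $\mathfrak g$ be a classical simple Lie algebra and $\mathfrak k$ the
fixed subalgebra of a nontrivial involution. The branching multiplicities from
$\mathfrak g$ to $\mathfrak k$ have a polyhedral rule, except precisely for the
pairs
\[
(\mathfrak{sl}_p,\mathfrak{so}_p),\ p\geq3,\qquad\text{and}\qquad
(\mathfrak{so}_{p+q},\mathfrak{so}_p\oplus\mathfrak{so}_q),\ p,q\geq3.
\]
\end{enumerate}
\end{theorem}

All the negative statements come from one sequence,
\[
a_j=\frac{2j+1+3(-1)^j}{4},\qquad (a_1,a_2,a_3,\dots)=(0,2,1,3,2,\dots).
\]

\begin{lemma}\label{le:segment}
There is no rational polyhedron $P$ such that $jP$ has exactly $a_j$ lattice
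points for every $j\geq1$.
\end{lemma}

\proof
Since $a_j$ is finite and grows linearly, $P$ would be a segment. Both $2P$ and
$3P$ contain a lattice point, so their difference is a lattice point on the line
through $P$. Identify this line with $\mathbb R$ so that its lattice points
become $\Z$. The growth rate gives $P=[\alpha,\alpha+\frac12]$, and $a_2=2$
gives $2\alpha\in\Z$. Then $P$ contains an integer, whereas $a_1=0$.
\endproof

We use the following theorem of Kostant \cite{Ko}. Let $e_i,f_i$ be Chevalley
generators of $\mathfrak g$, and let $\mathfrak k$ be generated by the elements
$Z_i=\sqrt{-1}\,(e_i-f_i)$. Consider the irreducible $\mathfrak g$-module with
highest weight $\sum n_i\omega_i$. An irreducible $\mathfrak k$-module $Y$
occurs in it with multiplicity
\[
\dim\Bigl\{v\in Y:\ \prod_{h=0}^{n_i}(Z_i-n_i+2h)\,v=0\text{ for all }i\Bigr\}.
\]

\proofof{Theorem~\ref{th:orth}}
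First take one of the excluded pairs with $p,q\in\{3,4\}$. Kostant's theorem
applies to all of these. There is a surjection $\mathfrak k\to\mathfrak{so}_3$:
project onto a summand $\mathfrak{so}_3$ if $p$ or $q$ equals $3$, and otherwise
onto a simple ideal of $\mathfrak{so}_4$. In the standard matrix realization,
each $e_i-f_i$ maps to zero or to the unit infinitesimal rotation about a
coordinate axis, and two different axes occur.

Let $Y_j$ be the pullback of the $(2j+1)$-dimensional irreducible representation
of $\mathfrak{so}_3$. The eigenvalues of $Z_i$ on $Y_j$ are integers between
$-j$ and $j$. For the highest weight $2j\rho$, where $\rho=\sum\omega_i$,
Kostant's conditions therefore ask only that these eigenvalues be even. This
means that $v$ is fixed by the half-turns about two perpendicular axes. They
generate a Klein four-group, and a half-turn has trace $(-1)^j$ on $Y_j$. So the
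multiplicity is $a_j$. The highest weights involved are the $j$-th multiples of
fixed ones, and Lemma~\ref{le:segment} excludes a polyhedral rule.

The same sequence occurs along a ray after $p$ is replaced by $p+2$, and
likewise for $q$. Indeed, let $S$ be the one-dimensional torus of $SO(p+2)$ that
scales two opposite isotropic lines. In an irreducible representation of the
larger algebra $\mathfrak g$, the top eigenspace of $S$ is irreducible under the
centralizer of $S$ and is killed by all elements of positive $S$-weight. So the
constituents whose highest weight has this top $S$-weight are given by the
branching for the smaller pair. Concretely, a pair of highest weights
$(\kappa,\eta)$ extends to $((M,\kappa,-M),(2M,\eta))$ in the first family and
to $((M,\kappa),(M,\eta))$ in the second. Take $M$ to be a large constant times
$j$. This proves the negative half of part 2.

The remaining pairs have polyhedral rules. When $\mathfrak k$ is a Levi
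subalgebra, which includes $(\mathfrak{so}_{p+2},\mathfrak{so}_p\oplus
\mathfrak{so}_2)$, this is proved in \cite{BZ}. For
$(\mathfrak{so}_{p+1},\mathfrak{so}_p)$ it is the classical interlacing rule.
For $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$, Sundaram's rule \cite{Su} counts
the Littlewood-Richardson tableaux of shape $\kappa/\eta$ whose content $\delta$
satisfies $\delta_{2i-1}=\delta_{2i}$ and in which no entry $2i+1$ lies below
row $n+i$. These are linear conditions on the numbers of entries of each kind in
each row. The only family left is
$(\mathfrak{sp}_{2m+2n},\mathfrak{sp}_{2m}\oplus\mathfrak{sp}_{2n})$, and it is
covered by Corollary~\ref{cor:branch}.

For part 1 we use skew Howe duality for $O(N)\times\mathfrak{so}_{2k}$
\cite{Ho}. It pairs the irreducible $O(N)$-module of a diagram $\lambda$ with at
most $k$ columns, where $\lambda'_1+\lambda'_2\leq N$, with the highest weight
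$(N/2-\lambda'_k,\dots,N/2-\lambda'_1)$. Take
\[
N=12j,\qquad\lambda'=(5j,5j),\qquad\mu'=(6j,6j),\qquad\nu'=(6j,4j,2j,0).
\]
As in Corollary~\ref{cor:branch}, the multiplicity of $\nu$ in
$\lambda\otimes\mu$ is that of the $\mathfrak{so}_4\oplus\mathfrak{so}_4$-module
with highest weight $((j,j),(0,0))$ in the $\mathfrak{so}_8$-module with highest
weight $2j\rho$. We have seen that it equals $a_j$.
\endproof

\section{Remarks and Open Questions}

Condition (H3) involves exponentially many paths. It can be replaced by
$O(mn^2)$ inequalities if one adds a variable for each partial last passage
time. Hence linear programming decides in polynomial time whether some positive
multiple of $(x,y,z)$ has a nonzero branching multiplicity.

We do not know whether one can dispense with the multiple. If the fiber of
$\mathcal K_{m,n}$ over an integral $(x,y,z)$ is nonempty and the sum of all
the entries is even, must the fiber contain a lattice point? The analogous
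statement in the stable range is Min's theorem \cite{Min}. Saturation in the
rows is known to fail for $Sp(2N)$. A positive answer would show that the
columns, stretched together with $N$, are the right coordinates for it.

Finally, Gleizer and Postnikov prove associativity by a piecewise-linear
bijection built from their Yang-Baxter moves. Our proof goes through the rings
$K_N$ and gives no such bijection. It would be interesting to find one, with a
reflection equation playing the corresponding role at the wall.

\end{document}
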